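\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}

\title{Set System Blowups Without Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alweiss showed that most $k$-tuples from a family of sets of size at most $w$ can be enlarged to $k$ large subfamilies without changing the pairwise intersections. We give a short proof in which his encoding argument is replaced by the fact that a random set is unlikely to belong to a small family chosen independently of it. The proof also lowers the base of the exponential in his bound from $k2^{k-1}$ to less than $ek$, which is best possible up to an additive constant.
\end{abstract}

\section{Introduction}

\subsection{Background and Main Result}

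The improved sunflower lemma of Alweiss, Lovett, Wu, and Zhang \cite{alwz} was proved by an encoding argument. Alweiss \cite{alweiss} adapted that argument to show that the intersection pattern of a typical tuple of sets persists on large subfamilies, and he asked for a different proof. This note gives one.

Fix integers $k\ge 2$ and $w\ge 1$ and a real number $n>0$. Let $\F$ be a \emph{$w$-set system}, that is, a nonempty family of subsets of a finite set $X$, none having more than $w$ elements.

\begin{definition}[\cite{alweiss}]
A tuple $(S_1,\dots,S_k)\in\F^k$ is \emph{$n$-inflatable} if there are subfamilies $\F_1,\dots,\F_k\subseteq\F$, with $S_j\in\F_j$ and $|\F_j|\ge|\F|/n$ for every $j$, such that $T_i\cap T_j=S_i\cap S_j$ whenever $i\ne j$, $T_i\in\F_i$ and $T_j\in\F_j$.
\end{definition}

The main theorem of \cite{alweiss} says that the proportion of tuples in $\F^k$ that are not $n$-inflatable is at most
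\begin{equation}\label{eq:old}
\binom{k+w-1}{k-1}\frac{k^{w+1}2^{w(k-1)}}{n}.
\end{equation}
We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $c_k=k\left(\frac{k}{k-1}\right)^{k-1}$. The proportion of tuples in $\F^k$ that are not $n$-inflatable is at most $kc_k^w/n$.
\end{theorem}

Since $\frac{k}{k-1}\le 2$, we have $kc_k^w\le k^{w+1}2^{w(k-1)}$. So Theorem~\ref{thm:main} gives \eqref{eq:old} for all $k$, $w$ and $n$, even with the binomial coefficient deleted. Note also that $c_k<ek$.

Section~\ref{s2} contains the whole proof and uses no outside results. Section~\ref{s3} is a supplement on how far the bound can be improved.

\subsection{Proof Outline}

We choose a random tuple and a random coloring of $X$. The $j$th color class and the sets other than $S_j$ determine a subfamily of $\F$, and we call $S_j$ ``trapped'' if this subfamily is small and contains $S_j$. By independence, this has probability at most $1/n$. On the other hand, a tuple that is not inflatable has a trapped member with probability at least $c_k^{-w}$. Comparing the two estimates gives the theorem.

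Random colorings are also the starting point of \cite{alweiss}, and the families $\F_j(W_j)$ in Section~\ref{pf:often} are Alweiss's families of ``mimicking'' sets, rewritten as intervals. The new part is the way their sizes are controlled. In \cite{alweiss}, the sets and the ground set are padded, the coloring is balanced, and bad configurations are counted by a five-part encoding, which recolors $S_j$, lists its intersections with the other sets, and needs an estimate for multinomial coefficients. None of these steps occurs here. A single color class specifies both the elements that $S_j$ shares and the elements that it may use, so there is only one event to consider for each $j$.

Related ideas appear elsewhere. Mossel, Niles-Weed, Sun, and Zadik \cite{mnsz} replaced the encoding in \cite{alwz} by the planting trick of Achlioptas and Coja-Oghlan \cite{ac}, and our comparison of two probabilities is an elementary instance of that trick. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{hmst} find large cross-disjoint subfamilies using the observation that random members of a family are unlikely to lie inside a set containing few members. Random supersets of small sets also underlie the disjointness protocol of H{\aa}stad and Wigderson \cite{hw}.

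\section{Main Proofs}\label{s2}

Choose $S_1,\dots,S_k$ uniformly from $\F$, and give each element of $X$ a uniform color from $\{1,\dots,k\}$, making all choices independently. Let $X_j$ be the set of elements of color $j$, and let $U_j=\bigcup_{i\ne j}S_i$. For $W\subseteq X$, put
\[
\F_j(W)=\{T\in\F:\ W\cap U_j\subseteq T\subseteq W\}.
\]

\begin{definition}
The set $S_j$ is \emph{trapped} if $S_j\in\F_j(X_j)$ and $|\F_j(X_j)|<|\F|/n$.
\end{definition}

\begin{lemma}\label{lem:rare}
For each $j$, the probability that $S_j$ is trapped is at most $1/n$.
\end{lemma}

\begin{lemma}\label{lem:often}
Conditioned on any value of $(S_1,\dots,S_k)$ that is not $n$-inflatable, the probability that some $S_j$ is trapped is at least $c_k^{-w}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:rare}}

Condition on the coloring and on the sets $S_i$ with $i\ne j$. This fixes $\F_j(X_j)$, while $S_j$ is still uniform on $\F$. If $\F_j(X_j)$ has fewer than $|\F|/n$ members, it contains $S_j$ with probability less than $1/n$. \qed

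\subsection{Proof of Lemma~\ref{lem:often}}\label{pf:often}

Let $V=S_1\cup\dots\cup S_k$. Reveal the colors outside $V$, and set $W_j=S_j\cup(X_j\setminus V)$. Then $S_j\in\F_j(W_j)$, since $W_j\cap U_j\subseteq S_j\subseteq W_j$. For $i\ne j$, any $T_i\in\F_i(W_i)$ and $T_j\in\F_j(W_j)$ satisfy
\[
S_i\cap S_j\ \subseteq\ T_i\cap T_j\ \subseteq\ W_i\cap W_j\ =\ S_i\cap S_j,
\]
because $S_i\cap S_j$ lies in both $W_i\cap U_i$ and $W_j\cap U_j$, and the color classes are disjoint. As the tuple is not $n$-inflatable, there must be a $j$ with $|\F_j(W_j)|<|\F|/n$. Fix such a $j$.

Now reveal the colors inside $V$. If the elements of $V$ receiving color $j$ are exactly those of $S_j$, then $X_j=W_j$, and so $S_j$ is trapped. This happens with probability
\[
\Big(\frac1k\Big)^{|S_j|}\Big(\frac{k-1}{k}\Big)^{|V\setminus S_j|}
\ \ge\ \Big(\frac1k\Big)^{w}\Big(\frac{k-1}{k}\Big)^{(k-1)w}=c_k^{-w}.
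\]
The bound holds for every coloring of $X\setminus V$, which proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $p$ is the proportion of tuples that are not $n$-inflatable, the two lemmas give
\[
p\,c_k^{-w}\ \le\ \Pr(\text{some $S_j$ is trapped})\ \le\ k/n.
\]
Hence $p\le kc_k^w/n$. \qed

\section{Optimal Constants}\label{s3}

Alweiss \cite{alweiss} also asked for the best bounds in his theorem. Let $B_k(w)$ be the least number such that, for every $w$-set system and every $n$, the proportion of $k$-tuples that are not $n$-inflatable is at most $B_k(w)/n$. Theorem~\ref{thm:main} says that $B_k(w)\le kc_k^w<k(ek)^w$.

\begin{theorem}\label{thm:sharp}
For $k\ge3$ and $w\ge 1$,
\[
B_k(w)\ge\binom{(k-1)w}{w}\ge\frac{c_{k-1}^w}{(k-1)w+1}.
\]
For pairs, $(3^w-1)/w\le B_2(w)\le 2\cdot 3^w$.
\end{theorem}

Since $c_{k-1}=(k-2)\left(1+\frac1{k-2}\right)^{k-1}>e(k-2)$, the best base of the exponential lies between $e(k-2)$ and $ek$ when $k\ge3$. For $k=2$ it is exactly $3$. We have not determined its exact value for any $k\ge 3$.

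\begin{proof}
For both lower bounds, let $\F$ consist of all $w$-element subsets of an $m$-element set, where $m$ is even and tends to infinity.

Suppose $k\ge3$, and take $n=|\F|-1$. Consider the tuples in which $S_2,\dots,S_k$ are pairwise disjoint and $S_1\subseteq S_2\cup\dots\cup S_k$. They form a proportion $(1-o(1))\binom{(k-1)w}{w}/n$ of $\F^k$. If $T\in\F$ satisfies $T\cap S_i=S_1\cap S_i$ for all $i\ge2$, then $T\supseteq S_1$, so $T=S_1$. Since $|\F|/n>1$, none of these tuples is $n$-inflatable. This proves the first inequality. The second holds because $\binom{(k-1)w}{w}c_{k-1}^{-w}$ is the largest of the $(k-1)w+1$ point probabilities of the binomial distribution with parameters $(k-1)w$ and $1/(k-1)$.

Suppose $k=2$. Fix $1\le r\le w$, and take $n=|\F|/(N+1)$ with $N=\binom{m/2}{r}$. Consider a pair for which $K=S_1\cap S_2$ has $w-r$ elements. If $T_1\cap T_2=K$ for all $T_1\in\F_1$ and $T_2\in\F_2$, where both families are nonempty, then all their members contain $K$, and the sets $(\bigcup\F_1)\setminus K$ and $(\bigcup\F_2)\setminus K$ are disjoint. One of these two sets has at most $m/2$ elements, so one of the families has at most $N$ members. Thus the pair is not $n$-inflatable. The proportion of such pairs is
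\[
\binom wr\binom{m-w}{r}\frac1{|\F|}=(1+o(1))\binom wr\frac{2^r}{n}.
\]
Therefore $B_2(w)\ge\binom wr2^r$, and averaging over $1\le r\le w$ gives $B_2(w)\ge(3^w-1)/w$.

Finally, for the upper bound, let $\F$ be any $w$-set system and repeat Section~\ref{s2} with one change. Form $Y_j$ from $X_j$ by deleting each element of $X_j\cap U_j$ independently with probability $1/3$, and use $Y_j$ instead of $X_j$ in the definition of a trapped set. The family $\F_j(Y_j)$ is still independent of $S_j$, so Lemma~\ref{lem:rare} holds as before. In the proof of Lemma~\ref{lem:often}, we have $Y_j\setminus V=X_j\setminus V$, and the conditional probability that $Y_j=W_j$ is
\[
\Big(\frac12\Big)^{|S_j\setminus U_j|}\Big(\frac13\Big)^{|S_j\cap U_j|}\Big(\frac23\Big)^{|U_j\setminus S_j|}
=\Big(\frac12\Big)^{|S_j|}\Big(\frac23\Big)^{|U_j|}\ge 3^{-w}.
\]
It follows that $B_2(w)\le2\cdot3^w$.
\end{proof}

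\end{document}
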